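\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{all}{Statement}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Decomposing coverings with homothetic convex sets:\\ bounded reuse suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arbitrarily thick coverings by discs, or by homothetic copies of a square, may fail to split into two coverings. We prove that the obstruction disappears once each set may be used a bounded number of times. There are absolute constants $c$ and $q$ such that every point-finite $ck$-fold covering by homothetic copies of any planar convex body contains $k$ coverings which together use each set at most $q$ times.
\end{abstract}

\section{Introduction}

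A collection of planar sets, possibly with repeated members, is an \emph{$m$-fold covering} of a set $P$ if each point of $P$ lies in at least $m$ members. It is \emph{point-finite} if no point lies in infinitely many members. A \emph{convex body} is a compact convex set with nonempty interior, and a \emph{homothetic copy} of $S$ is a set $p+rS$ with $r>0$.

In 1980 Pach \cite{P80} asked for which shapes a sufficiently thick covering always splits into two, or into $k$, coverings. The best one can hope for is that multiplicity $O(k)$ suffices. This holds for translates of a convex polygon \cite{GV11} (see also \cite{PT10}), with a constant depending on the polygon. For homothetic triangles a polynomial bound holds \cite{KP12,CKMU14}. In general, however, the answer is negative already for $k=2$. Pach and P\'alv\"olgyi \cite{PP16} showed this for unit discs, and Kov\'acs \cite{K15} for homothetic copies of every convex polygon with at least four sides. See \cite{survey} for a survey.

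The fractional problem behaves much better. Given a finite $m$-fold covering by discs, quasi-uniform sampling \cite{V10,CGKS12} produces a random subcovering that contains each disc with probability $O(1/m)$. P\'alv\"olgyi \cite{P26} recently obtained the same bound on the integrality gap for all hereditary hypergraph families whose large edges can be properly colored with boundedly many colors. Sampling $m$ such subcoverings uses an average disc $O(1)$ times, but the resulting bound for the most used disc grows with the number of discs. We prove that \emph{every} set can be used only $O(1)$ times. Thus, up to bounded reuse, the linear form of Pach's question has a positive answer for all convex bodies, even for homothetic copies of arbitrary sizes.

\begin{thm}\label{main}
There are absolute constants $c$ and $q$ with the following property. Let $S$ be a planar convex body or the interior of one, let $k\ge1$, and let $\mathcal C$ be a point-finite collection of homothetic copies of $S$. Then each member of $\mathcal C$ can be given at most $q$ of the colors $1,\dots,k$, so that every point covered at least $ck$ times is covered by each color.
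\end{thm}

Only the values of the constants can be improved. A point covered fewer than $k/q$ times cannot see $k$ colors, and $q=1$ is impossible by \cite{K15,PP16}.

\begin{cor}\label{repeat}
Let $\mathcal C$ be as in Theorem \ref{main}, and suppose that every set in $\mathcal C$ occurs at least $q$ times. If $\mathcal C$ is an $m$-fold covering of $P$ and $m\ge 2cq$, then it can be decomposed into $\lfloor m/(2cq)\rfloor$ disjoint coverings of $P$.
\end{cor}

\begin{cor}\label{polygon}
Theorem \ref{main} holds for every closed simple polygon with $n$ vertices, convex or not, with the constants $(n-2)c$ and $(n-2)q$.
\end{cor}

In the language of the sensor cover problem \cite{B07}, suppose that sensors with unit batteries and circular ranges of arbitrary radii cover a region $m\ge c$ times. Running each color for time $1/q$ monitors the region for time $\Omega(m)$, and no sensor is switched on more than $q$ times.

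The proof cuts each set into boundedly many pieces, which form set systems on a line. These systems are special cases of the ABAB-free hypergraphs of Ackerman, Keszegh and P\'alv\"olgyi \cite{AKP20}. We arrange the sets of such a system in a tree and color them from the root down. The tree is chosen so that, at each node, the points agree almost exactly on which colors are needed most urgently, provided that we disregard the last few levels.

\section{Preparations}

\begin{defi}
A \emph{ranked system} is a finite collection of subsets of a finite linearly ordered set $P$, whose members are linearly ordered from \emph{junior} to \emph{senior} so that the following holds.
\begin{itemize}
\item[$(\star)$] If $B$ is junior to $A$, there are no points $x<y<z$ with $x,z\in B\setminus A$ and $y\in A\setminus B$.
\end{itemize}
\end{defi}

The combinatorial core of the paper is the following result.

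\begin{thm}\label{ranked}
There is an absolute constant $c_0$ such that, for every $k$, the members of any ranked system can be given at most $52$ of the colors $1,\dots,k$ each, so that every point lying in at least $c_0k$ members is covered by each color.
\end{thm}

We first explain how ranked systems arise from homothetic copies. The next fact is well known.

\begin{all}\label{cross}
Let $A$ and $B$ be homothetic convex bodies, $x,z\in B\setminus A$ and $y,y'\in A\setminus B$. Then the segments $xz$ and $yy'$ do not cross.
\end{all}

\begin{proof}
Suppose they cross. Use their lines as coordinate axes, so that $0\in A\cap B$. Write $A=\varphi(B)$, where $\varphi(p)=\lambda p+(v_1,v_2)$ and $\lambda>0$. By symmetry we may assume that $v_1,v_2\ge0$, $x=(\alpha,0)$ and $y'=(0,-\beta)$ with $\alpha,\beta>0$.

The segment from $y'$ to $\varphi(x)$ lies in $A$ and meets the first axis at $\beta(\lambda\alpha+v_1)/(\beta+v_2)>0$. Since $x\notin A$, this number is less than $\alpha$. The segment from $x$ to $\varphi^{-1}(y')$ lies in $B$ and meets the second axis at $-\alpha(\beta+v_2)/(\lambda\alpha+v_1)<0$. Since $y'\notin B$, this number is greater than $-\beta$. The two inequalities contradict each other.
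\end{proof}

\begin{all}\label{cut}
There is an absolute constant $N$ with the following property. Let $P$ be a finite planar set and $\mathcal C$ a finite collection of homothetic copies of a convex body $S$, with distinct ratios. Then there are $24$ ranked systems on $P$, each with its own ordering of $P$, such that for every $D\in\mathcal C$ the set $D\cap P$ is the union of at most $N$ members of each system. Different members of $\mathcal C$ use different members of the systems.
\end{all}

\begin{proof}
By John's theorem, after an affine map we may assume that $S$ contains the unit disc about the origin and lies in the concentric disc of radius $2$. Write $D=o_D+r_DS$.

Take $24$ equally spaced unit vectors. For each such vector $u$, use a coordinate system whose basis vectors are the two unit vectors at angle $1/4$ (in radians) from $u$, and in which all points of $P$ have positive coordinates. Write $p'\preceq p$ if both coordinates of $p'$ are at most those of $p$. A \emph{cell} is a half-open dyadic square in these coordinates.

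For a member $D$, consider the cells $Q$ that meet $D$ and have Euclidean diameter in $(r_D/40,r_D/20]$. They are pairwise disjoint, and their number is at most an absolute constant $N$. Call $D\cap Q$ a \emph{piece} of $D$ if $Q\subseteq D$, or if every point of $Q$ exceeds $o_D$ in both coordinates.

Each $p\in D$ lies in a piece for some $u$. If $|p-o_D|\le r_D/2$, the cell of $p$ lies in $D$. Otherwise choose $u$ within angle $\pi/24$ of $p-o_D$, and note that $\pi/24+\arcsin(1/10)<1/4$.

Pieces are closed downwards:
\begin{equation}\label{down}
p\in D\cap Q,\quad p'\in Q,\quad p'\preceq p\quad\Longrightarrow\quad p'\in D.
\end{equation}
To see this we may assume that $p'\ne p$ and $Q\not\subseteq D$, so $r_D/2<|p-o_D|\le2r_D$. The angle between $p-p'$ and $p-o_D$ is at most $1/2$. Hence the point $p''$ at distance $|p-o_D|$ from $p$ on the ray towards $p'$ is within distance $r_D$ of $o_D$. So $p''\in D$, and $p'$ lies on the segment $pp''$.

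Fix $u$. We order $P$ by the familiar Z-order (compare \cite{CHJ20}). Start from a cell containing $P$, and recursively list the four quarters of a cell in the order upper left, upper right, lower left, lower right. The points in any cell form an interval. If two points are incomparable under $\preceq$, the one to the upper left comes first. Rank the pieces so that a smaller ratio $r_D$ means more junior, breaking ties arbitrarily, and intersect them with $P$.

Suppose $x<y<z$ violate $(\star)$ for a junior piece $B\cap Q_B$ and a senior piece $A\cap Q_A$. Then $y\in Q_B$, so the two cells meet. It follows that $r_B<r_A$ and $Q_B\subseteq Q_A$. Thus $x,z\in B\setminus A$ and $y\in A\setminus B$. By \eqref{down}, $y$ is incomparable with both $x$ and $z$. So $x$ is to the upper left of $y$, and $y$ is to the upper left of $z$.

The line $\ell$ through $x$ and $z$ has negative slope. Since $Q_A\not\subseteq A$, the point $o_A$ is strictly below $\ell$. Let $p$ be the point of the segment $xz$ with the same first coordinate as $y$. As $p\in B\cap Q_B$, \eqref{down} shows first that $y$ is strictly above $p$, and then that $p\in A$. Therefore $A\cap\ell$ lies strictly between $x$ and $z$, and has length at most $r_A/20$.

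The parallel chord of $A$ through $o_A$ has length at least $2r_A$. The length of a chord is a concave function of its position, so a longest chord of $A$ parallel to $\ell$ lies strictly below $\ell$. Since $r_B<r_A$, this chord contains a point $y'\notin B$. Now $yy'$ crosses $xz$, contrary to Statement \ref{cross}.
\end{proof}

We need three properties of ranked systems. For two members $A,B$, list the points of their symmetric difference in increasing order. Call such a point a \emph{switch} of the pair if one of this point and its predecessor in the list is in $A$ and the other is in $B$. By $(\star)$, each pair has at most two switches. If an interval contains points of both $A\setminus B$ and $B\setminus A$, it contains a switch of the pair.

The \emph{trace} of a point on a collection is the set of those members that contain the point.

\begin{all}\label{traces}
There are at most $n^3+1$ different traces on any $n$ members of a ranked system. In particular, the family of traces has VC-dimension at most $9$.
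\end{all}

\begin{proof}
Cut $P$ just before each switch. We get at most $n(n-1)+1$ intervals, and within each of them the traces form a chain under inclusion. This gives at most $(n^2-n+1)(n+1)=n^3+1$ traces. Finally, $10^3+1<2^{10}$.
\end{proof}

The next proof uses a lexicographic order, as in \cite{AKP20}.

\begin{all}\label{shrink}
If a point $x$ lies in some member of a ranked system, then it can be removed from one member so that the system remains ranked.
\end{all}

\begin{proof}
Order the members containing $x$ as follows. Put $A$ before $B$ if the first point after $x$ where they differ belongs to $B$, or if there is no such point and $A$ is junior to $B$. Remove $x$ from the first member $A$.

A new violation of $(\star)$ must involve $x$, $A$ and another member $B\ni x$. If $B$ is senior to $A$, the violation includes a point of $A\setminus B$ after $x$. So, whichever of the two is senior, they differ somewhere after $x$, and the first such point $x'$ lies in $B\setminus A$. Replacing $x$ by $x'$ gives a violation in the original system.
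\end{proof}

The last property is a special case of the outerplanar supports of Raman and Singh \cite{RS23}. In our setting it has a short proof.

\begin{all}\label{support}
For every ranked system there is a graph $G$ on $P$ of treewidth at most $2$, in which consecutive points are adjacent and every nonempty member induces a connected subgraph.
\end{all}

\begin{proof}
We use induction on $|P|$, and may assume that $|P|\ge3$. Say that $y$ is \emph{isolated} in $A$ if $A$ contains $y$ and at least one other point, but no point consecutive to $y$. Call an interval $I$ of at least three points \emph{closed} if every member in which an inner point of $I$ is isolated contains a second point of $I$. The whole of $P$ is closed. Let $I$ be a minimal closed interval.

We claim that no inner point of $I$ is isolated in any member. Otherwise let $B$ be the most junior member with an isolated inner point $x$ of $I$. Choose another point $z\in B\cap I$ such that no point of $B$ lies between $x$ and $z$. The interval with ends $x,z$ has at least three points and is smaller than $I$. Any member in which one of its inner points is isolated is senior to $B$, so it contains $x$ or $z$ by $(\star)$. Hence this interval is closed, a contradiction.

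Delete an inner point $y$ of $I$, apply induction, and join $y$ to its predecessor and its successor. These two points are adjacent, so the treewidth remains at most $2$. Every member containing $y$ either equals $\{y\}$ or contains one of them.
\end{proof}

We also use two standard results.

\smallskip
\noindent\textbf{Separators} \cite{RS86}. \emph{A nonempty graph of treewidth at most $2$ with nonnegative vertex weights has a set of between one and three vertices whose removal leaves only components of at most half the total weight.}

\smallskip
\noindent\textbf{The $\varepsilon$-net theorem} \cite{HW87,BEHW89}. \emph{There is an absolute constant $C_0$ such that the following holds for $0<\varepsilon\le1/2$. Given a family of VC-dimension at most $9$ on a finite set $X$, a uniformly random subset of $X$ of a given size at least $(C_0/\varepsilon)\log(1/\varepsilon)$ meets all members of size at least $\varepsilon|X|$ with probability at least $1-\varepsilon$.}

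\section{Proof of Theorems \ref{ranked} and \ref{main}}

We start with Theorem \ref{ranked}. Let $j_0$ be a sufficiently large absolute constant, and let $K$ be the power of two with $k\le K<2k$. Put
\[
m=2^{j_0}K=2^a,\qquad \ell_j=m/2^j\quad (j_0\le j\le a).
\]
Thus $\ell_{j_0}=K$ and $\ell_a=1$. All estimates below that need $j$, $a$ or $m$ to be large follow from the choice of $j_0$. We shall cover every point that lies in at least $m$ members by each of $K$ colors. This proves the theorem with $c_0=2^{j_0+1}$.

Delete the points lying in fewer than $m$ members. By Statement \ref{shrink}, we may assume that every remaining point lies in exactly $m$ members. Discard the empty members, and take the graph $G$ of Statement \ref{support}.

\subsection*{The tree}

We construct a rooted tree from the top down. Each node $t$ has a \emph{region} $R_t\subseteq P$, connected in $G$, and a nonempty \emph{separator} $Z_t\subseteq R_t$ with $|Z_t|\le6$. The root has depth $0$ and region $P$. The regions of the children of $t$ are the components of $G[R_t\setminus Z_t]$. Let $\partial R_t$ be the set of points outside $R_t$ that have a neighbor in $R_t$. We shall maintain $|\partial R_t|\le12$.

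A member is \emph{placed} at $t$ if it lies in $R_t$ and meets $Z_t$. Since members are connected, each is placed at exactly one node. Let $\mathcal B_t$ be the collection of members placed at $t$. Let $\mathcal O_t$ consist of the members that are placed at proper ancestors of $t$ and meet $R_t$. Every member of $\mathcal O_t$ meets $\partial R_t$. Therefore
\[
|\mathcal B_t|\le6m,\qquad |\mathcal O_t|\le12m.
\]

It remains to choose $Z_t$. Let $\mu_t(p)$ be the number of pairs in $\mathcal O_t$ for which $p$ is a switch. Its total over $P$ is at most $144m^2$. For $p\in R_t$ put
\[
w_t(p)=\sum_u(3/2)^{\operatorname{depth}(t)-\operatorname{depth}(u)}\mu_u(p),
\]
where $u$ runs over $t$ and its ancestors. Apply the separator theorem to $G$, with unit weights on $\partial R_t$ and zero weights elsewhere, to get a set $Y$. Apply it to $G[R_t]$ with weights $w_t$ to get $Y'$. Put $Z_t=(Y\cap R_t)\cup Y'$.

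Let $t'$ be a child of $t$. Its region lies in one component of $G-Y$, so $\partial R_{t'}$ consists of points of $Y\cup Y'$ and at most six further points of $\partial R_t$. Thus $|\partial R_{t'}|\le12$. Moreover,
\[
w_{t'}(R_{t'})\le\tfrac34\,w_t(R_t)+144m^2.
\]
By induction, $w_t(R_t)\le576m^2$ for all $t$. Consequently, if $u$ is the ancestor $d$ levels above $t$, then
\begin{equation}\label{decay}
\mu_u(R_t)\le576m^2(2/3)^d.
\end{equation}

Call the maximal intervals of $P$ contained in $R_t$ the \emph{runs} of $t$. Consecutive points are adjacent in $G$, so there is a point of $\partial R_t$ between any two runs. Hence $t$ has at most $13$ runs.

\subsection*{Ordering the colors}

We color the members in order of the depth of their nodes. For each run of $t$, each member of $\mathcal B_t$ will get at most four colors, so it gets at most $52$ in total.

The nodes whose regions contain a point $x$ form a path starting at the root, and all members containing $x$ are placed on this path. Let $s_i(x)$ be the number of those placed at depth $i$, so that $\sum_i s_i(x)=m$. Let $M_i(x)$ be the set of colors not given to any member that contains $x$ and is placed at depth less than $i$. These sets decrease with $i$. For $i\le0$ they consist of all $K$ colors.

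\begin{all}\label{order}
Let $I$ be a run of a node $t$ of depth $i$, and suppose that all members placed at smaller depths have been colored. For $j_0\le j\le a$ there is an ordering $\pi_j(t,I)$ of the colors such that, for every $x\in I$, some initial segment consists of $M_{i-5j}(x)$ and fewer than $\ell_j$ other colors.
\end{all}

\begin{proof}
If $i\le5j$, any ordering works. Otherwise let $u$ be the ancestor of $t$ at depth $i-5j$. For $x\in I$, the set $M_{i-5j}(x)$ consists of the colors missing from the trace of $x$ on $\mathcal O_u$.

Say that two members of $\mathcal O_u$ \emph{conflict} if their intersections with $I$ are incomparable under inclusion. Such a pair has a switch in $I$. By \eqref{decay}, there are at most $\Delta^2$ conflicting pairs, where $\Delta=24m(2/3)^{5j/2}$. Set aside the members that conflict with more than $\Delta$ others. There are at most $2\Delta$ of them.

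List the remaining members in nonincreasing order of the sizes of their intersections with $I$. The sets of colors missing from the initial parts of this list form a chain. Order the colors so that all these sets are initial segments.

Given $x\in I$, take the longest initial part of the list whose members all contain $x$. Suppose the list continues with $A$, so $x\notin A$. Any later member containing $x$ conflicts with $A$, since its intersection with $I$ is no larger than that of $A$. Therefore our initial part is contained in the trace of $x$ on $\mathcal O_u$, and omits at most $3\Delta$ members of it. The colors missing from this initial part are those of $M_{i-5j}(x)$ and at most $52\cdot3\Delta$ others. Finally, $156\Delta<\ell_j$ because $(2/3)^{5/2}<1/2$ and $j$ is large.
\end{proof}

Put $T=5a$. Let $\Pi_j=\Pi_j(t,I)$ be the set of the first $\min(2\ell_j,K)$ colors of $\pi_j(t,I)$. Statement \ref{order} has two consequences for $x\in I$.

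\smallskip
\noindent\textbf{Property (1)} \emph{If $|M_{i-5j}(x)|\le\ell_j$, then $M_i(x)\subseteq\Pi_j$.}

\smallskip
\noindent\textbf{Property (2)} \emph{The set $M_{i-T}(x)$ is an initial segment of $\pi_a(t,I)$.}

\subsection*{The coloring}

Fix a node $t$ of depth $i$ and a run $I$. For $x\in I$, let $\mathcal B(x)$ be the trace of $x$ on $\mathcal B_t$, so $|\mathcal B(x)|=s_i(x)$. The pair $(\mathcal B(x),M_i(x))$ is determined by the trace of $x$ on $\mathcal B_t\cup\mathcal O_t$. By Statement \ref{traces}, it takes at most $(18m)^3+1\le m^4$ values.

Each of the following four rules gives at most one color to each member of $\mathcal B_t$. The first two serve the points for which $s_i(x)$ is small, and the last two serve the others.

\medskip
\noindent\textbf{Rule 1.} \emph{Give every member the first color of $\pi_a(t,I)$.}

\medskip
Put $h=\lceil m^{1/3}\rceil$. Label the members of $\mathcal B_t$ by $1,\dots,h$ so that no label occurs more than $15$ times in any $\mathcal B(x)$ with $s_i(x)<a^4$. This is possible, since independent uniform labels fail with probability at most $m^4(a^4)^{16}h^{-15}<1$. Write $i=bT+r$ with $0\le r<T$. Let $t^*$ be the node of depth $bT$ on the path from the root to $t$, and let $I^*$ be its run containing $I$.

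\medskip
\noindent\textbf{Rule 2.} \emph{Give a member with label $g$ the color in position $rh+g$ of $\pi_a(t^*,I^*)$, if this position exists.}

\medskip
\noindent\textbf{Rule 3.} \emph{Assign colors so that the following holds for all $x\in I$ and $j_0\le j\le a$. If}
\[
M_i(x)\subseteq\Pi_j,\qquad |M_i(x)|>\ell_j/2,\qquad a^4\le s_i(x)\le j^4\ell_j,
\]
\emph{then the members of $\mathcal B(x)$ receive at least $s_i(x)/(16j^4)$ different colors of $M_i(x)$.}

\medskip
To see that this can be done, let each member independently choose an index $j\in[j_0,a]$ with probability $1/j^2$, or no index with the remaining probability. If it chooses $j$, it takes a uniformly random color from $\Pi_j$.

Fix $x$ and $j$ as in the rule, write $s=s_i(x)$ and $M=M_i(x)$, and reveal the choices in $\mathcal B(x)$ one by one. As long as fewer than $|M|/2$ colors of $M$ have appeared, the next member brings a new one with probability at least
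\[
\frac1{j^2}\cdot\frac{\ell_j/4}{2\ell_j}=\frac1{8j^2}.
\]
By Chernoff's inequality, at least $\min\{|M|/2,\,s/(16j^2)\}$ colors of $M$ appear, except with probability at most $e^{-s/(64j^2)}\le e^{-a^2/64}$. This minimum is at least $s/(16j^4)$, because $|M|/2>\ell_j/4\ge s/(4j^4)$. Since $am^4e^{-a^2/64}<1$, some outcome meets all the requirements.

\medskip
\noindent\textbf{Rule 4.} \emph{Assign colors so that the following holds for all $x\in I$ and $j_0\le j\le a$. If $s_i(x)>j^4\ell_j$, then the members of $\mathcal B(x)$ receive all colors of $\Pi_j$.}

\medskip
To see that this can be done, add dummy elements to $\mathcal B_t$ to get exactly $6m$ elements. Put
\[
\varepsilon_j=\frac{j^4\ell_j}{6m}=\frac{j^4}{6\cdot2^j},\qquad n_j=\left\lceil\frac{C_12^j}{j^3}\right\rceil,
\]
where $C_1$ is an absolute constant, independent of $j_0$, such that $n_j\ge(C_0/\varepsilon_j)\log(1/\varepsilon_j)$. We have
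\[
\sum_{j=j_0}^a4\ell_jn_j\le8C_1m\sum_{j\ge j_0}j^{-3}\le6m.
\]
So from a random permutation of the elements we can cut pairwise disjoint blocks, $4\ell_j$ of size $n_j$ for each $j$.

Call a block belonging to $j$ \emph{good} if it meets every $\mathcal B(x)$ with $s_i(x)>j^4\ell_j$. By Statement \ref{traces} and the $\varepsilon$-net theorem, a block fails to be good with probability at most $\varepsilon_j$. By Markov's inequality, fewer than $2\ell_j$ of the blocks belonging to $j$ are good with probability at most $2\varepsilon_j$. As $\sum_j2\varepsilon_j<1$, some permutation gives at least $2\ell_j$ good blocks for every $j$. Give each color of $\Pi_j$ to the members of its own good block.

\subsection*{Every point sees every color}

Suppose that some color does not cover $x$. We omit $x$ from the notation. Then every $M_i$ is nonempty, and we show that $\sum_i s_i<m$, which is a contradiction. At each node on the path of $x$ we use the run containing $x$. Call a depth $i$ \emph{thick} if $s_i\ge a^4$, and \emph{thin} if $1\le s_i<a^4$.

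\smallskip
\emph{Thick depths.} For a thick depth $i$, let $j(i)$ be the largest $j\in[j_0,a]$ with $|M_{i-5j}|\le\ell_j$. It exists because $\ell_{j_0}=K$. Fix $j$ and consider the thick depths with $j(i)=j$. At each of them $|M_i|\le\ell_j$, and $M_i\subseteq\Pi_j$ by Property (1). Since $M_{i+1}\neq\emptyset$, Rule 4 implies that $s_i\le j^4\ell_j$.

If $|M_i|>\ell_j/2$, Rule 3 gives
\[
s_i\le16j^4\bigl(|M_i|-|M_{i+1}|\bigr).
\]
These depths therefore contribute at most $16j^4\ell_j$ to $\sum_i s_i$.

If $|M_i|\le\ell_j/2$, then $j<a$, and the maximality of $j$ gives
\[
|M_i|\le\ell_{j+1}<|M_{i-5(j+1)}|.
\]
By monotonicity this happens for at most $5(j+1)$ values of $i$. These contribute at most $5(j+1)j^4\ell_j$.

Altogether, the thick depths contribute at most
\[
m\sum_{j\ge j_0}(5j+21)j^42^{-j}<m/3.
\]

\emph{Thin depths.} For $b\ge0$, group the depths $bT,\dots,bT+T-1$ into the $b$th \emph{batch}. Call the batch \emph{early} if $|M_{(b-1)T}|\ge Th$, and \emph{late} otherwise.

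Throughout one batch, Rule 2 uses the same ordering $\pi_a(t^*,I^*)$ for $x$. If the batch is early, the first $Th$ colors of this ordering belong to $M_{(b-1)T}$, by Property (2). Different depths of the batch use disjoint sets of these positions. At a thin depth, each position is used by at most $15$ members containing $x$. None of the colors so received belongs to $M_{(b+1)T}$. Hence the thin depths of this batch contribute at most
\[
15\bigl(|M_{(b-1)T}|-|M_{(b+1)T}|\bigr).
\]
Summing over the early batches gives at most $30K<m/3$.

Now let $i$ be a thin depth in a late batch, so $|M_{i-T}|<Th$. By Property (2), the color assigned in Rule 1 belongs to $M_{i-T}$. Since $s_i\ge1$, we get $|M_{i+1}|<|M_{i-T}|$. Therefore each residue class modulo $T+1$ contains at most $Th$ such depths. Their total contribution is at most
\[
(T+1)Th\,a^4=O\bigl(m^{1/3}\log^6m\bigr),
\]
which is less than $m/3$.

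The three contributions add up to less than $m$. This proves Theorem \ref{ranked}. \qed

\subsection*{Back to the plane}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c=24c_0$ and $q=24\cdot52N$. There are finitely many possible color sets for each member, and the requirement at any one point involves finitely many members. By compactness it suffices to treat a finite set $P$ of points, each covered at least $ck$ times, and the finitely many members that meet $P$.

Without changing the incidences with $P$, we may assume that the members are closed and have distinct ratios. For this, scale each member slightly about an interior point: enlarge it if $S$ is closed, and shrink it and take its closure if $S$ is open.

Apply Statement \ref{cut}, and color each of the $24$ ranked systems by Theorem \ref{ranked}. Give each member of $\mathcal C$ all the colors of its pieces. It receives at most $q$ colors. Every point of $P$ lies in at least $c_0k$ pieces of one system, so it is covered by every color.
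\end{proof}

\begin{proof}[Proof of Corollary \ref{repeat}]
From a set that occurs $n\ge q$ times, form $\lfloor n/q\rfloor\ge n/(2q)$ disjoint groups of $q$ copies. Regard each group as a single member. These members cover each point of $P$ at least $m/(2q)$ times. Apply Theorem \ref{main} with $k=\lfloor m/(2cq)\rfloor$, and hand a different copy from a group to each of its colors. Distribute the unused copies arbitrarily.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polygon}]
Divide the polygon into $n-2$ triangles, and apply Theorem \ref{main} to the homothetic copies of each triangle separately. A point covered $(n-2)ck$ times lies in at least $ck$ copies of one of the triangles.
\end{proof}

\medskip
\noindent\textbf{Remark 1.} For $m$-fold coverings of the whole plane by open copies of bounded size, point-finiteness need not be assumed. By compactness, each closed square of the unit grid is covered $m$ times by finitely many members that meet it. All these members together form a point-finite $m$-fold covering.

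\medskip
\noindent\textbf{Remark 2.} Our constants are large, and we have not determined the least possible $q$. We do not know whether $q=2$ suffices.

\medskip
\noindent\textbf{Remark 3.} The geometry enters only through Statement \ref{cut}. Hence the conclusion of Theorem \ref{main} holds for any class of set systems whose members can be cut into boundedly many pieces forming boundedly many ranked systems. We do not know whether arbitrary pseudo-discs have this property. The proof also does not cover the version in which points are colored with respect to discs.

\medskip
\noindent\textbf{Remark 4.} It is asked in \cite{survey} whether, in an abstract hereditary family, decomposability into two coverings forces a bound linear in $k$ for decomposition into $k$ disjoint coverings. We do not settle that question. Theorem \ref{main} gives the linear bound, with bounded reuse, in a setting where even two disjoint coverings need not exist.

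\end{document}
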